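\documentclass[12pt]{article}
\usepackage{amsmath}

\title{Charge-exchange processes and $\eta-\eta'$ mixing\\
beyond nonet symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pion and kaon charge exchange on nucleons at high energies is treated
through first order in the quark masses and $1/N_c$. We derive a closed
formula for the $\eta-\eta'$ mixing angle in terms of nine unpolarized
cross-sections. Violation of the OZI rule, SU(3) breaking and mixing with
gluonium all cancel in it at first order. Nothing is assumed about the
relative size, phase or coherence of the quark-exchange and annihilation
amplitudes. The remaining error is of second order, where the angle itself
becomes a matter of convention, and no eight of the nine cross-sections
give this accuracy. The GAMS-4$\pi$ ratios alone are reproduced equally
well with $\phi=36^\circ$ and $\phi=45^\circ$, and at first order they do
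not constrain the gluonium fraction.
\end{abstract}

\section{Introduction}\label{sec1}

The mixing of $\eta$ and $\eta'$ has been studied for sixty years, and its
determinations still differ by more than their quoted errors. Lattice QCD
gives $\phi=(39.3\pm2.0)^\circ$ in the nonstrange--strange basis
\cite{lattice}, while the need for a gluonic component remains under
discussion \cite{KM,ER}. A common difficulty is that each process measures
the angle together with its own symmetry-breaking corrections.

Charge exchange was proposed as a probe of the mixing by Alexander, Lipkin
and Scheck \cite{ALS}. The GAMS-4$\pi$ experiment measured the forward
$\eta'/\eta$ ratios in $\pi^-p\to\eta^{(\prime)}n$ and
$K^-p\to\eta^{(\prime)}\Lambda$ at 32.5~GeV/c,
\begin{equation}\label{gams}
R_\pi=0.54\pm0.04,\qquad R_K=1.27\pm0.15,
\end{equation}
and inferred a gluonium fraction $0.17\pm0.07$ \cite{GAMS}. Nekrasov
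\cite{N13} added the quark-exchange and annihilation contributions
incoherently with equal weights. He found $\phi=(36.1\pm0.9)^\circ$ with no
additional states. Both analyses neglect violation of the
Okubo--Zweig--Iizuka (OZI) rule in the production.

Such violation was allowed already by Martin and Michael \cite{MM}, with
SU(3)-symmetric vertices. In \cite{OZI} an OZI-violating amplitude was
reconstructed from the data for a given angle. The approach of \cite{N13}
was developed further in \cite{N15,N17}. With free singlet couplings,
Ref.~\cite{N17} found that pion beams fix only one combination of the
coupling and the angle. For the octet--singlet angle
$\theta=\phi-\arctan\sqrt2$, kaon beams gave $-(12\pm12)^\circ$ in a
coherent Regge model and $-(20.8\pm4.9)^\circ$ in an incoherent one. The
global fit \cite{Nys}, with SU(3) and exchange degeneracy imposed, gave
$\theta\approx-8^\circ$. To our knowledge, every existing extraction either
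omits a first-order symmetry-breaking effect or relies on a model of the
leading amplitudes.

In this Letter we eliminate all first-order effects while leaving the
leading amplitudes arbitrary. The deviations from two sum rules of
\cite{ALS} contain the same SU(3)-breaking term, and OZI-violating terms of
opposite sign. Their difference therefore measures the correction to the
mixing angle. The result is formula (\ref{main}). We also prove that its
order of accuracy cannot be raised and that none of its inputs can be
dropped. The numerical part is only illustrative, and we do not claim a new
experimental value of $\phi$.

\section{Substantiation of the form of amplitudes}\label{sec2}

We represent a pseudoscalar meson by a $3\times3$ matrix whose entry
$(a,b)$ multiplies $q_a\bar q_b$. In particular
$\eta_N={\rm diag}(1,1,0)/\sqrt2$, $\eta_S={\rm diag}(0,0,1)$, and
\begin{equation}\label{mix}
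\eta=\cos\phi\;\eta_N-\sin\phi\;\eta_S,\qquad
\eta'=\sin\phi\;\eta_N+\cos\phi\;\eta_S ,
\end{equation}
with $0<\phi<\arctan\sqrt2$. Isospin is taken as exact, and
$m={\rm diag}(0,0,m_s-m_{u,d})$. We use two standard assumptions, which are
not derived here from QCD.

(A) The dependence on the meson flavors follows the combined expansion in
$m_q\sim1/N_c\sim\delta$ \cite{tHooft,KL}. Each insertion of $m$ and each
additional flavor trace costs one power of $\delta$. The squared nonet
masses are of order $\delta$, and all other states stay heavy. Logarithms
are included in the symbol $O(\delta^2)$.

(B) At large $s$ and fixed small $t$, corrections suppressed by a power of
$s$ are neglected. This removes the exchange of two quark--antiquark
reggeons, so the baryon enters through a single flavor matrix. In the
planar limit the leading exchange is a Regge pole with a real factorized
residue \cite{Collins}. The splitting of vector and tensor trajectories and
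the reggeon--pomeron cuts count as $1/N_c$ effects, and they are retained.

We first specify what $\phi$ means at this accuracy. By (A) and charge
conjugation, the most general linear map of the nonet field through first
order is
\begin{equation}\label{map}
\Phi\to(1+c_0)\,\Phi+c_1\{m,\Phi\}+c_2\,{\bf 1}\,{\rm Tr}\,\Phi ,
\end{equation}
where $c_0$, $c_1m$ and $c_2$ are $O(\delta)$. This map is symmetric with
respect to the product ${\rm Tr}(\Phi^\dagger\Phi')$. The kinetic matrix
${\cal K}$ has the form (\ref{map}). We normalize the fields with
${\cal K}^{-1/2}$ and define $\phi$ by diagonalizing the resulting mass
matrix. If the fields are first changed by another map ${\cal Z}$ of the
form (\ref{map}), the normalized fields are rotated by
\[
{\cal K}^{1/2}{\cal Z}\,({\cal Z}{\cal K}{\cal Z})^{-1/2}=1+O(\delta^2).
\]
So $\phi$ is unambiguous through first order.

The matrix of decay constants is proportional to the rotation (\ref{mix})
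times a map (\ref{map}). The equal off-diagonal entries of the latter shift
the two flavor-basis angles $\phi_q$, $\phi_s$ of \cite{FKS} in opposite
directions. Hence $\phi=(\phi_q+\phi_s)/2+O(\delta^2)$, which permits a
comparison with lattice results.

At second order the antisymmetric map
$\Phi\to\Phi+c_3[\,m\,{\rm Tr}\,\Phi-{\bf 1}\,{\rm Tr}(m\Phi)\,]$ is also
allowed. It rotates $\eta_N$ into $\eta_S$, and so changes $\phi$ without
changing any observable. An error $O(\delta^2)$ is thus the best that a
convention-independent determination can have.

Now let $P$ be the incoming meson, with ${\rm Tr}\,P=0$, and $M$ the
outgoing one. For a baryon transition that changes flavor, the amplitude is
\begin{align}
A={}&{\rm Tr}(M^\dagger XP)+{\rm Tr}(M^\dagger PY)
 +{\rm Tr}(M^\dagger X_1Pm)+{\rm Tr}(M^\dagger mPY_1)\nonumber\\
&+{\rm Tr}(HP)\,{\rm Tr}\,M^\dagger+O(\delta^2).\label{general}
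\end{align}
The list is complete for the following reasons. A single trace of
$M^\dagger$, $P$ and the baryon matrix has two cyclic orders. They describe
quark exchange ($X$) and annihilation ($Y$). In each order $m$ can be
inserted in three places. Two of these are adjacent to the baryon matrix and
are absorbed in it, and the third lies on the spectator line. Of the three
double traces, one contains ${\rm Tr}\,P=0$, and the one containing
${\rm Tr}(M^\dagger P)$ cannot change flavor.

The matrices $X$ and $Y$ depend on $s$, $t$ and the baryon helicities. We
neither expand nor model them. They include the sea contributions, the
flavor-symmetric absorption, and all symmetry breaking in the trajectories
and at the baryon vertex.

The other three terms are already of first order, so they may be evaluated
with the planar pole in the SU(3) limit. The spectator mass enters only the
meson residue of this pole. By charge conjugation the residue is the same
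for an active quark and an active antiquark. Therefore $X_1$ and $Y_1$ are
the same real multiple of $X$ and $Y$, respectively. The last term of
(\ref{general}) is an additional meson vertex of the same pole. Charge
conjugation interchanges the two orientations of the exchange and leaves
${\rm Tr}\,M^\dagger$ unchanged, so $H$ is a real multiple of $X+Y$. By
factorization, neither multiple depends on the baryons or on $s$. Thus
\begin{equation}\label{amp}
A={\rm Tr}(M^\dagger XPL)+{\rm Tr}(M^\dagger LPY)
 +r\,{\rm Tr}[(X+Y)P]\;{\rm Tr}\,M^\dagger+O(\delta^2),
\end{equation}
where $L={\rm diag}(1,1,\lambda)$ and $\lambda=1+\epsilon$. The real
functions $\epsilon(t)$ and $r(t)$ are $O(\delta)$ and describe SU(3)
breaking and OZI violation. The combination $1+3r$ is the relative singlet
coupling used in \cite{MM,N17}.

The form (\ref{amp}) is preserved if (\ref{map}) is applied to $M$ or $P$.
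Indeed, the anticommutator produces insertions adjacent to $X$ and $Y$,
together with the two spectator terms with equal coefficients. The last term
of (\ref{map}) shifts $r$ when it acts on $M$, and vanishes on $P$. The
lowest-order squared-mass operator has the same flavor structure. Hence the
field normalization, and any common factor $1+f m_P^2+f'm_M^2$ due to the
unequal meson masses, are already contained in (\ref{amp}).

\section{Analysis of first-order contributions}\label{sec3}

The transition $p\to n$ involves the $(u,d)$ entries of $X$ and $Y$, denoted
by $X_n$ and $Y_n$. The transition $p\to\Lambda$ involves the $(u,s)$
entries $X_\Lambda$ and $Y_\Lambda$. We regard them as vectors labelled by
the helicities, normalized so that ${\rm d}\sigma/{\rm d}t=\|A\|^2$. Taking
the traces in (\ref{amp}) gives
\begin{equation}\label{listn}
\begin{array}{ll}
A(\pi^-p\to\pi^0n)=(X_n-Y_n)/\sqrt2, &
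A(K^-p\to\bar K^0n)=\lambda Y_n,\\[3pt]
A(\pi^-p\to\eta_Nn)=(1+2r)(X_n+Y_n)/\sqrt2,\quad &
A(K^0p\to K^+n)=\lambda X_n,\\[3pt]
A(\pi^-p\to\eta_Sn)=r\,(X_n+Y_n), &
\end{array}
\end{equation}
and
\begin{equation}\label{listL}
\begin{array}{l}
A(K^-p\to\pi^0\Lambda)=X_\Lambda/\sqrt2,\qquad
A(\pi^-p\to K^0\Lambda)=Y_\Lambda,\\[3pt]
A(K^-p\to\eta_N\Lambda)=X_\Lambda/\sqrt2+\sqrt2\,r\,(X_\Lambda+Y_\Lambda),\\[3pt]
A(K^-p\to\eta_S\Lambda)=\lambda Y_\Lambda+r\,(X_\Lambda+Y_\Lambda).
\end{array}
\end{equation}
By isospin, $K^0p\to K^+n$ and $K^+n\to K^0p$ have equal cross-sections.

We denote the values of ${\rm d}\sigma/{\rm d}t$ at a common $t$ as follows:
\[
\begin{array}{ll}
\sigma_\pi,\ \sigma_\eta,\ \sigma_{\eta'}: & \pi^-p\to(\pi^0,\eta,\eta')\,n,\\
\sigma_-,\ \sigma_+: & K^-p\to\bar K^0n,\quad K^+n\to K^0p,\\
\tau_\pi,\ \tau_\eta,\ \tau_{\eta'}: & K^-p\to(\pi^0,\eta,\eta')\,\Lambda,\\
\tau_K: & \pi^-p\to K^0\Lambda .
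\end{array}
\]
The five $\sigma$'s are taken at one energy and the four $\tau$'s at one
energy. The two energies may differ. We stay away from dips, so that ratios
within each group are of order $\delta^0$.

Only the Hilbert-space properties of the amplitudes are used below. The
derivation therefore also covers partly or fully incoherent summation. The
kaon-beam formulas of \cite{N13} are the special case $r=\epsilon=0$ with
$X_\Lambda$ and $Y_\Lambda$ orthogonal and of equal norm.

Consider first the nucleon group. Define $h$ and $\gamma$ by
\begin{equation}\label{hg}
h\cos\gamma=1+2r,\qquad h\sin\gamma=\sqrt2\,r .
\end{equation}
By (\ref{mix}) and (\ref{listn}), the $\eta$ and $\eta'$ amplitudes are
$h(X_n+Y_n)/\sqrt2$ times $\cos(\phi+\gamma)$ and $\sin(\phi+\gamma)$. The
angle measured in pion beams is therefore
\begin{equation}\label{chi}
\chi\equiv\arctan\sqrt{\sigma_{\eta'}/\sigma_\eta}
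=\phi+\gamma=\phi+\sqrt2\,r+O(\delta^2).
\end{equation}
This is the degeneracy noted in \cite{N17}. Further,
$\sigma_\eta+\sigma_{\eta'}=h^2\|X_n+Y_n\|^2/2$, and the parallelogram
identity gives
\begin{equation}\label{exactn}
\sigma_++\sigma_-=\lambda^2\left[\sigma_\pi+(\sigma_\eta+\sigma_{\eta'})/h^2\right].
\end{equation}
Introduce the observables
\begin{equation}\label{defn}
\Delta_n=\frac{\sigma_++\sigma_-}{\sigma_\pi+\sigma_\eta+\sigma_{\eta'}}-1,
\qquad
w_n=\frac{\sigma_\eta+\sigma_{\eta'}}{\sigma_\pi+\sigma_\eta+\sigma_{\eta'}} .
\end{equation}
Since $h^2=1+4r+6r^2$, relation (\ref{exactn}) becomes
\begin{equation}\label{Dn}
\Delta_n=2\epsilon-4w_nr+O(\delta^2).
\end{equation}

In the $\Lambda$ group the sum $\tau_\eta+\tau_{\eta'}$ is invariant under
the rotation (\ref{mix}). Squaring the last two amplitudes in
(\ref{listL}), we find
\[
\tau_\eta+\tau_{\eta'}=\tau_\pi+(1+2\epsilon)\,\tau_K
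+2r\,\|X_\Lambda+Y_\Lambda\|^2+O(\delta^2).
\]
With the definitions
\begin{equation}\label{defL}
\Delta_\Lambda=\frac{\tau_\eta+\tau_{\eta'}-\tau_\pi}{\tau_K}-1,\qquad
w_\Lambda=\frac{\|X_\Lambda+Y_\Lambda\|^2}{2\tau_K}\ge0,
\end{equation}
this reads
\begin{equation}\label{DL}
\Delta_\Lambda=2\epsilon+4w_\Lambda r+O(\delta^2).
\end{equation}
The equalities $\Delta_n=\Delta_\Lambda=0$ are the sum rules of \cite{ALS}.
Their violation was discussed by Lipkin as a difficulty for simple nonet
mixing \cite{Lipkin}.

The weight $w_\Lambda$ contains the interference
$z={\rm Re}\langle X_\Lambda,Y_\Lambda\rangle$. Because $w_\Lambda$
multiplies $r$, we need $z$ only at lowest order, where it is measurable.
Indeed, (\ref{mix}), (\ref{listL}) and (\ref{chi}) give
\begin{equation}\label{zeq}
\tau_{\eta'}-\tau_\eta=(\tau_K-\tau_\pi)\cos2\chi+\sqrt2\,z\sin2\chi+O(\delta).
\end{equation}
Substituting $z$ into $\|X_\Lambda+Y_\Lambda\|^2=2\tau_\pi+\tau_K+2z$, we
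obtain
\begin{equation}\label{wL}
w_\Lambda=\frac12+\frac{\tau_\pi}{\tau_K}
+\frac{\tau_{\eta'}-\tau_\eta-(\tau_K-\tau_\pi)\cos2\chi}
      {\sqrt2\;\tau_K\sin2\chi}+O(\delta).
\end{equation}

Since $r$ appears with large coefficients, an unexpanded form of (\ref{DL})
is useful in numerical work. Put $Z=\lambda Y_\Lambda$ and replace
$Y_\Lambda$ by $Z$ in the $r$ terms of (\ref{listL}), which is a change of
second order. The $\eta_N$ and $\eta_S$ amplitudes are then
\begin{equation}\label{ANS}
A_N=\frac{(1+2r)X_\Lambda+2rZ}{\sqrt2},\qquad A_S=rX_\Lambda+(1+r)Z .
\end{equation}
Rotating them by $\gamma=\chi-\phi$ and using (\ref{hg}) gives
\begin{align*}
B_1&\equiv\cos\chi\,A_\eta+\sin\chi\,A_{\eta'}
   =\frac{hX_\Lambda}{\sqrt2}+\frac{\sqrt2\,r(2+3r)}{h}\,Z,\\
B_2&\equiv-\sin\chi\,A_\eta+\cos\chi\,A_{\eta'}=\frac{1+3r}{h}\,Z .
\end{align*}
Let
\[
k=\frac{\sqrt2\,r(2+3r)}{1+3r},\qquad a=1+k\tan\chi,\qquad b=1-k\cot\chi .
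\]
Then $hX_\Lambda/\sqrt2=B_1-kB_2=a\cos\chi\,A_\eta+b\sin\chi\,A_{\eta'}$.
The interference of $A_\eta$ and $A_{\eta'}$ cancels in
$\|B_1-kB_2\|^2+ab\,\|B_2\|^2$. Since $a\cos^2\chi+b\sin^2\chi=1$, we arrive
at
\begin{equation}\label{exactL}
a\,\tau_\eta+b\,\tau_{\eta'}
=h^2\tau_\pi+ab\,\frac{(1+3r)^2}{h^2}\,\lambda^2\tau_K .
\end{equation}
Equations (\ref{exactn}) and (\ref{exactL}) retain all powers of $r$ and
$\epsilon$. Their formal accuracy is still that of (\ref{amp}).

\section{The $\eta-\eta'$ mixing}\label{sec4}

Subtracting (\ref{Dn}) from (\ref{DL}) eliminates $\epsilon$:
\[
\Delta_\Lambda-\Delta_n=4(w_n+w_\Lambda)\,r+O(\delta^2).
\]
The coefficient cannot vanish, because $w_n>0$ and $w_\Lambda\ge0$.
Inserting $r$ into (\ref{chi}), we obtain our main result:
\begin{equation}\label{main}
\boxed{\;\phi=\arctan\sqrt{\frac{\sigma_{\eta'}}{\sigma_\eta}}
+\frac{\Delta_n-\Delta_\Lambda}{2\sqrt2\,(w_n+w_\Lambda)}+O(\delta^2)\;}
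\end{equation}
in radians. By (\ref{defn}), (\ref{defL}) and (\ref{wL}), the right-hand
side contains only unpolarized cross-sections. Its first term is the
traditional estimate, whose error is $O(\delta)$. Each of the two groups of
reactions may have an arbitrary overall normalization.

The assumptions can be tested. The value (\ref{main}) must be independent of
$t$, although $\chi$ varies with $t$ in the data \cite{GAMS}. At $t=0$ there
is also a sum rule. Isospin relates the $\pi^0$ and kaon amplitudes in
(\ref{listn}) to differences of elastic amplitudes, so the optical theorem
gives
\begin{equation}\label{optical}
\lambda=\frac{\sigma_{\rm tot}^{K^-p}-\sigma_{\rm tot}^{K^-n}
-\sigma_{\rm tot}^{K^+p}+\sigma_{\rm tot}^{K^+n}}
{\sigma_{\rm tot}^{\pi^-p}-\sigma_{\rm tot}^{\pi^+p}}+O(\delta^2).
\end{equation}
This ratio is a familiar test of SU(3), see e.g.\ \cite{Nys}. Eliminating
$r$ from (\ref{Dn}) and (\ref{DL}) now yields a relation with no free
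parameter,
\begin{equation}\label{test}
w_\Lambda\Delta_n+w_n\Delta_\Lambda=2(w_n+w_\Lambda)(\lambda-1)+O(\delta^2).
\end{equation}

Next we show that no eight of the nine cross-sections suffice when $X$ and
$Y$ are unrestricted. The cross-sections depend on nine real parameters.
These are $\phi$, $r$, $\epsilon$ and, in each group, $\|X\|^2$, $\|Y\|^2$
and ${\rm Re}\langle X,Y\rangle$. Take a point with $r=\epsilon=0$ and
$|{\rm Re}\langle X,Y\rangle|<\|X\|\|Y\|$ in both groups, so that all nine
parameters can vary freely. The planar pole with a noninteger trajectory
provides such a point.

Suppose that a variation of the parameters leaves all cross-sections
stationary. Then ${\rm d}r={\rm d}\epsilon={\rm d}\phi=0$ by (\ref{Dn}),
(\ref{DL}) and (\ref{chi}). The remaining six parameters are then fixed by
$\sigma_\pm$, $\sigma_\pi$, $\tau_\pi$, $\tau_K$ and (\ref{zeq}). The
Jacobian is thus invertible. By the inverse function theorem, any one
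cross-section can be changed by a relative amount of order $\delta$, with
the other eight fixed and with $r,\epsilon=O(\delta)$.

Put $g=1/[2\sqrt2(w_n+w_\Lambda)]$. From (\ref{main}), the derivatives of
$\phi$ with respect to the logarithms of the cross-sections are
\begin{equation}\label{der}
\begin{array}{ll}
\sigma_\eta:\ -\frac14\sin2\chi-gw_n\cos^2\chi,\qquad &
\tau_\eta:\ -g\,\tau_\eta/\tau_K,\\[3pt]
\sigma_{\eta'}:\ \frac14\sin2\chi-gw_n\sin^2\chi, &
\tau_{\eta'}:\ -g\,\tau_{\eta'}/\tau_K,\\[3pt]
\sigma_\pi:\ -g(1-w_n), &
\tau_\pi:\ g\,\tau_\pi/\tau_K,\\[3pt]
\sigma_\pm:\ g\,\sigma_\pm/(\sigma_++\sigma_-), &
\tau_K:\ g .
\end{array}
\end{equation}
The entry for $\sigma_{\eta'}$ is positive, because $gw_n\le1/(2\sqrt2)$ and
$\tan\chi<\sqrt2$. The others are evidently nonzero. So for any choice of
eight cross-sections there are two admissible sets of amplitudes that agree
on all eight, but whose angles differ at first order. This proves the claim.
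In particular, no function of $R_\pi$ and $R_K$ alone has the accuracy of
(\ref{main}).

The same derivatives give the experimental cost of the correction. For the
planar pole, $Y=e^{-i\pi\alpha}X$ \cite{Collins,dual}. With the intercepts
$0.5$ and $0.35$ used in \cite{Nys}, this gives $w_n=0.5$, $w_\Lambda=1.45$
and $g=0.18$. At $\phi=40^\circ$ the entries of (\ref{der}) add in
quadrature to $0.49$, against $0.35$ for $\chi$ alone. Independent 5\%
errors in the cross-sections thus give $1.4^\circ$ in $\phi$, against
$1.0^\circ$ in the uncorrected angle. As a rough guide to the second-order
remainder, differences of $0.02$ in $r$ and $0.03$ in $\epsilon$ between the
two groups would shift (\ref{main}) by $1.2^\circ$ and $0.6^\circ$.

We turn to additional states. They were not excluded in deriving
(\ref{amp}), and it is instructive to see where they enter. Let a heavy
glueball $G$ mix with the singlet $\eta_0$ with amplitude
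$\omega=O(N_c^{-1/2})$. By the argument that fixed $H$, its production
amplitude is $\kappa\,{\rm Tr}[(X+Y)P]/\sqrt3$ with $\kappa=O(N_c^{-1/2})$.
Eliminating the heavy field sets $G=\omega\eta_0$ at the required order.
This adds $\omega\kappa$ to the singlet coupling and multiplies the singlet
kinetic term by $1+\omega^2$. The accompanying shift of the singlet mass is
part of the mass matrix that defines $\phi$. If $r_0$ collects the other
sources of OZI violation, then
\begin{equation}\label{glue}
1+3r=\frac{1+3r_0+\omega\kappa}{\sqrt{1+\omega^2}},\qquad
r=r_0+\frac{\omega\kappa}{3}-\frac{\omega^2}{6}+O(\delta^2).
\end{equation}
Direct production of gluonium is thus of the same order as the depletion of
the quark component. A change of $\omega$ can be compensated in all the
reactions at once by a change of $\kappa$ or $r_0$. So (\ref{main}) holds in
the presence of gluonium, and at first order these reactions can neither
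establish nor exclude it. This accounts for the insensitivity seen in the
fits of \cite{N17}. A related ambiguity in radiative decays is discussed in
\cite{ER}.

Finally, we illustrate the size of the correction. The value of $R_\pi$ in
(\ref{gams}) gives $\chi=36.3^\circ$. A trial value of $\phi$ then fixes
$\gamma=\chi-\phi$ and $r=\tan\gamma/(\sqrt2-2\tan\gamma)$. By (\ref{ANS}),
$A_\eta=xX_\Lambda-yZ$ and $A_{\eta'}=x'X_\Lambda+y'Z$, where
\[
\begin{array}{ll}
x=h\cos\chi/\sqrt2,\qquad & y=(1+r)\sin\phi-\sqrt2\,r\cos\phi,\\[3pt]
x'=h\sin\chi/\sqrt2, & y'=(1+r)\cos\phi+\sqrt2\,r\sin\phi .
\end{array}
\]
Even with the equal weights of \cite{N13}, that is, with
$Z=e^{-i\pi\alpha}X_\Lambda$, the ratio $R_K$ is reproduced exactly when
\begin{equation}\label{cos}
\cos\pi\alpha=\frac{R_K(x^2+y^2)-x'^2-y'^2}{2(x'y'+R_Kxy)} .
\end{equation}
Table~\ref{tab} lists four solutions. All have small $r$ and a plausible
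effective intercept. The agreement found in \cite{N13} corresponds to
$\alpha\approx1/2$, where the two amplitudes are in quadrature, and it does
not single out $\phi\approx36^\circ$.

\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\hline
 & $\phi$ & $36.3^\circ$ & $39^\circ$ & $42^\circ$ & $45^\circ$\\
 & $r$ & $0$ & $-0.031$ & $-0.062$ & $-0.089$\\
\hline
32.5 GeV/c & $\cos\pi\alpha$ & $0.022$ & $0.145$ & $0.284$ & $0.424$\\
 & $\alpha$ & $0.49$ & $0.45$ & $0.41$ & $0.36$\\
\hline
4.2 GeV/c & $\lambda^2\tau_K$ ($\mu$b/GeV$^2$) & $165$ & $220$ & $286$ & $361$\\
 & $\alpha_V-\alpha_T$ at $\lambda=1$ & $0.36$ & $0.28$ & $0.20$ & $0.13$\\
\hline
\end{tabular}
\caption{Parameters reproducing the central values of the forward data for
four trial angles. Every column has $R_\pi=0.54$.}\label{tab}
\end{table}

At 4.2~GeV/c the $\pi^0\Lambda$ channel was measured as well
\cite{Marzano}. Evaluated at $t=0$, both fits to these data in \cite{N17}
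give $\tau_\eta\approx180$, $\tau_{\eta'}\approx250$ and
$\tau_\pi\approx265~\mu$b/GeV$^2$. Thus
$(\tau_\eta+\tau_{\eta'})/\tau_\pi\approx1.6$, whereas equal weights with
$r=0$ require 3 for any degree of coherence. Relation (\ref{exactL}) gives
the values of $\lambda^2\tau_K$ shown in the table.

In place of a measurement of $\tau_K$ one may use the two-pole model of
\cite{N17}, in which the vector and tensor intercepts fix the relative
phase:
\[
\|X_\Lambda\|^2-\|Y_\Lambda\|^2=
\|X_\Lambda+Y_\Lambda\|\,\|X_\Lambda-Y_\Lambda\|\,
\sin\frac{\pi(\alpha_V-\alpha_T)}{2}.
\]
With $\lambda=1$ and $z$ determined from $\tau_\eta$, this gives the last
row of the table. The splitting $\alpha_V-\alpha_T=0.22$ adopted in
\cite{N17} corresponds to $\phi\approx41^\circ$, in agreement with the
lattice value. This is a model estimate at a rather low energy, and it does
not have the accuracy of (\ref{main}). It falls to $39^\circ$ at
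$\lambda=0.9$, and moves by about $4^\circ$ if the splitting changes by
$0.1$. Formula (\ref{main}) replaces both of these inputs by measured
cross-sections.

\section{Conclusion}

Under assumptions (A) and (B), all first-order departures from nonet
symmetry at the meson vertex reduce to two real functions of $t$. Both are
fixed by the deviations from the Alexander--Lipkin--Scheck sum rules. This
leads to formula (\ref{main}), which lowers the theoretical error of the
mixing angle from first to second order. It needs no model of the
quark-exchange and annihilation amplitudes and remains valid with a gluonium
admixture. Its order of accuracy is the highest at which the angle is
independent of conventions, and each of its nine inputs is necessary. The
relation (\ref{test}) provides a parameter-free check.

The often quoted value near $36^\circ$ is the angle $\chi$, and the
available ratios allow $\phi$ to differ from it by several times its
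experimental error. What remains to be done is to evaluate (\ref{main}) on
high-energy data with controlled relative normalizations. Cross-sections
known to 5\% would give an experimental error of about $1.4^\circ$.

\end{document}
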